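\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wnorm}[1]{\lVert #1\rVert_{\wedge}}
\DeclareMathOperator{\lov}{lov}
\DeclareMathOperator{\lodn}{lodn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy and volume growth in dimension three]{Entropy and volume growth of $C^1$ diffeomorphisms in dimension three}
\author{Claude}
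\date{Autonomous unpublished manuscript}

\begin{abstract}
The inequalities of Przytycki and Newhouse bound the topological entropy of a $C^{1+\alpha}$ diffeomorphism by its volume growth. We show that both fail for $C^1$ diffeomorphisms on every closed three-manifold, and in all higher dimensions. We also prove a substitute: the entropy of a $C^1$ diffeomorphism of a closed $n$-manifold is at most the growth rate of $\int\norm{Df^k}^{n-1}$. The same argument sharpens Gromov's entropy bound for quasiregular maps.
\end{abstract}

\maketitle

\section{Introduction}

The topological entropy $h(f)$ of a diffeomorphism $f$ of a closed Riemannian $n$-manifold $M$ is closely tied to the rate at which $f$ expands volumes; see Llibre and Saghin \cite{LS} for a survey. There are two classical ways to measure this rate. The \emph{integrated volume growth}, which goes back to Sacksteder and Shub \cite{SS}, is
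\[
I(f)=\limsup_{k\to\infty}\frac1k\log\int_M\wnorm{Df^k},
\]
where $\wnorm{A}$ is the norm of the map induced by $A$ on the full exterior algebra. The \emph{volume growth of disks} is
\[
V(f)=\sup_\gamma\,\limsup_{k\to\infty}\frac1k\log^+\vol(f^k\circ\gamma),
\]
where $\gamma$ runs over the $C^\infty$ maps $[0,1]^j\to M$, $1\le j\le n$, and $j$-volume is counted with multiplicity. For $f$ of class $C^{1+\alpha}$, Przytycki \cite{Prz} and Newhouse \cite{New} proved, respectively, that
\begin{equation}\label{eq:PN}
h(f)\le I(f)\qquad\text{and}\qquad h(f)\le V(f).
\end{equation}
For $C^\infty$ diffeomorphisms these are equalities, by Kozlovski \cite{Koz} and Yomdin \cite{Yom}.

All the quantities in \eqref{eq:PN} are defined for $C^1$ diffeomorphisms, and the problem we address is whether \eqref{eq:PN} holds in that class. The known proofs use Pesin theory, which breaks down without the H\"older condition \cite{Pugh,BCS}. The $C^1$ versions due to Saghin \cite{Sag}, Guo--Liao--Sun--Yang \cite{GLSY} and Yang--Zang \cite{YZ} assume a dominated splitting, and Zang's recent entropy formula for surfaces \cite{Zang} leaves the $C^1$ case aside. We show that the answer is negative already in dimension three. Below, $\lov(f)$ is Gromov's growth rate of the volume of the graph of $(f,\ldots,f^k)$.

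\begin{thm}\label{thm:integral}
Every closed Riemannian manifold of dimension $n\ge3$ admits a $C^1$ diffeomorphism $f$, equal to the identity outside a ball, for which
\[
h(f)\ge\tfrac12\log2\qquad\text{and}\qquad I(f)=\lov(f)=0.
\]
\end{thm}

\begin{thm}\label{thm:disks}
Every closed Riemannian manifold of dimension $n\ge3$ admits a $C^1$ diffeomorphism $f$, equal to the identity outside a ball, for which $h(f)>V(f)$.
\end{thm}

An upper bound survives if volume is replaced by Sobolev energy. Put
\[
E_p(f)=\limsup_{k\to\infty}\frac1k\log^+\int_M\norm{Df^k}^p.
\]

\begin{thm}\label{thm:energy}
Let $M$ be a closed and connected Riemannian $n$-manifold, $n\ge2$, and let $f\colon M\to M$ be a continuous open map under which each point has at most $d$ preimages. Let $p>n-1$ and suppose that all iterates of $f$ belong to $W^{1,p}(M,M)$. Then
\[
h(f)\le\max\{\log d,\,E_p(f)\}.
\]
If $f$ is Lipschitz, this holds also for $p=n-1$. In particular, $h(f)\le E_{n-1}(f)$ for every $C^1$ diffeomorphism.
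\end{thm}

Since $E_1(f)\le I(f)$, and since circle diffeomorphisms have zero entropy, the dimension in Theorem \ref{thm:integral} is the lowest possible.

\begin{cor}
Przytycki's inequality holds for all $C^1$ diffeomorphisms of a closed manifold $M$ if and only if $\dim M\le2$.
\end{cor}

Our starting point is Gromov's inequality \cite{Gro}
\begin{equation}\label{eq:Gromov}
h(f)\le\lov(f)-\lodn(f),
\end{equation}
in which $\lodn(f)$ is the exponential rate of the least volume that the iterated graph has in a ball of fixed small radius. Following Gromov, Kangasniemi, Okuyama, Pankka and Sahlsten \cite[Theorem 1.4]{KOPS} bound this density from below for quasiregular maps. They slice the graph by the distance to the center of the ball and apply an isoperimetric inequality. This avoids Pesin theory, and gives $h(f)\le\log\deg f+n\log K$ for $K$-quasiregular maps \cite[Theorem 8.1]{KOPS}.

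We prove Theorem \ref{thm:energy} by the same scheme. We slice by the distance to the center, select a time at which the slices are large, and use a capacity estimate in place of the isoperimetric inequality. No distortion hypothesis is then needed, and the bound for quasiregular maps improves.

\begin{cor}\label{cor:qr}
Let $f$ be a non-constant quasiregular self-map of a closed, connected, oriented Riemannian $n$-manifold, with $\norm{Df}^n\le K\det Df$ almost everywhere. Then
\[
h(f)\le\max\Bigl\{\log\deg f,\ \frac{n-1}{n}\log(K\deg f)\Bigr\}.
\]
\end{cor}

For $C^{1+\alpha}$ surface diffeomorphisms, a bound of this form was deduced from Przytycki's inequality by Kwakkel and Markovic \cite{KM}. The exponent $n-1$ in Theorem \ref{thm:energy} and the factor $(n-1)/n$ in Corollary \ref{cor:qr} are optimal; see Remark \ref{rem:sharp}.

The counterexamples are obtained by making the density term in \eqref{eq:Gromov} negative. We place a horseshoe in a plane of $\R^3$ and compose it with a drift across the plane which vanishes only on a subshift $\Lambda$. The aim is that orbits which follow $\Lambda$ for a long time fill tubes of very small volume.

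The difficulty is that a $C^1$ drift has speed $o(\rho)$ at distance $\rho$ from $\Lambda$, and the only direction transverse to the plane is neutral. We therefore give the horseshoe a parabolic fixed point, as in Pomeau--Manneville \cite{PM}. A passage near this point amplifies the drift, and a much longer passage opens a wide gap in the Cantor set. Together they force orbits away from the plane almost as fast as the horseshoe expands. Amplifying a $C^1$-small perturbation along an orbit segment without domination is a familiar device of Ma\~n\'e and Bochi; see \cite{Bochi}. For Theorem \ref{thm:disks} we conjugate, in addition, by a random $C^1$ diffeomorphism.

Some questions remain. Our examples do not preserve volume, and we do not compute the modulus of continuity of their derivatives. We do not know whether $V(f)$ can vanish in Theorem \ref{thm:disks}, and we make no claim about disks which are only $C^1$.

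\subsection*{Organization of the article}
Section \ref{sec:prelim} fixes notation. Theorem \ref{thm:energy} is proved in Section \ref{sec:density}. Section \ref{sec:construction} describes the examples and states their main estimate, which is established in Sections \ref{sec:pseudo} and \ref{sec:estimate}. The last two sections deduce Theorems \ref{thm:integral} and \ref{thm:disks} from it.

\section{Preliminaries on entropy and volume growth}\label{sec:prelim}

For a continuous map $f\colon M\to M$, let
\[
d_k(x,x')=\max_{0\le t\le k}\dist(f^tx,f^tx'),
\]
and let $D_k(x,\delta)$ be the open $d_k$-ball. The entropy $h(f)$ is the limit, as $\delta\to0$, of the exponential growth rate in $k$ of the largest cardinality of a $\delta$-separated set for $d_k$. If $\Gamma_k\subset M^{k+1}$ is the image of $(\id,f,\ldots,f^k)$, then
\[
\lov(f)=\limsup_{k\to\infty}\frac1k\log\cH^n(\Gamma_k).
\]
The numbers $I(f)$, $V(f)$ and $\lov(f)$ are non-negative and do not depend on the Riemannian metric.

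If $A$ is an invertible linear map with singular values $\sigma_i$, then $\wnorm A=\prod_i\max\{1,\sigma_i\}$. This norm is submultiplicative, and
\begin{equation}\label{eq:inverse}
\wnorm{A^{-1}}=\wnorm A/|\det A|.
\end{equation}

\begin{lemma}\label{lem:graph}
Let $f$ be a $C^1$ diffeomorphism of $M$, let $P_1\ge\wnorm{Df}$ be a continuous function, and put $P_k=\prod_{t<k}P_1\circ f^t$. Then $I(f)$ and $\lov(f)$ are at most $\limsup_k\frac1k\log\int_MP_k$.
\end{lemma}

\begin{proof}
The claim for $I(f)$ is submultiplicativity. By the Cauchy--Binet formula, the Jacobian of $(\id,f,\ldots,f^k)$ at $x$ is at most $\binom{n(k+1)}{n}^{1/2}$ times the largest of the numbers
\[
|(f^{t_1})^*\alpha_1\wedge\cdots\wedge(f^{t_n})^*\alpha_n|,\qquad 0\le t_1\le\cdots\le t_n\le k,
\]
where $\alpha_i$ is a unit covector at $f^{t_i}x$. Start from $\alpha_n$, pull back one step at a time, and take the wedge product with $\alpha_i$ on reaching time $t_i$. Each pull-back multiplies the norm by at most $\wnorm{Df}$, and the wedge products do not increase it. So these numbers are at most $P_k(x)$.
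\end{proof}

\section{The density estimate: Proof of Theorem \ref{thm:energy}}\label{sec:density}

In this section $f$ and $p>n-1$ are as in Theorem \ref{thm:energy}, and $3\delta$ is less than the injectivity radius of $M$. The following estimate plays the role of the lower Ahlfors bound in \cite{KOPS}.

\begin{prop}\label{prop:density}
There is $c=c(M,p,\delta)>0$ such that for every $x\in M$ and $k\ge1$ there is $s\in\{0,\ldots,k\}$ with
\[
\sum_{j=0}^{k-s}\int_{f^s(D_k(x,\delta))}\norm{Df^j}^p\ge\frac{c}{(k+1)^p}.
\]
\end{prop}

We use the standard fact that continua have positive $p$-capacity when $p>n-1$.

\begin{lemma}\label{lem:capacity}
Let $u\in W^{1,p}(M)$ be continuous and vanish outside a ball of radius $\delta$. If $u\ge1$ on a connected set $A$ with $\diam A\ge\delta/2$, then $\int_M|\nabla u|^p\ge c(M,p,\delta)>0$.
\end{lemma}

\begin{proof}
Consider the spheres $S_t$ of radius $t$ about a point of $A$. Then $u=0$ on $S_{2\delta}$, and $A$ meets $S_t$ for $t<\delta/4$. If the oscillation of $u$ on $S_t$ is at least $1/2$ for all $t\in(\delta/8,\delta/4)$, apply Morrey's inequality on these $(n-1)$-dimensional spheres and integrate in $t$. Otherwise $u\ge1/2$ on one of them. Then $u$ drops by at least $1/2$ along every radial geodesic from that sphere to $S_{2\delta}$, and the claim follows from polar coordinates and H\"older's inequality.
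\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
For $r\in[\delta/2,\delta]$, let $U_r$ be the component of $D_k(x,r)$ containing $x$. Its boundary is non-empty, and $d_k(x,\cdot)=r$ on it. If $x'\in\partial U_r$ and $\dist(f^tx',f^tx)=r$, then $\diam f^t(U_r)\ge\delta/2$. We may therefore define $s(r)$ to be the least $s\in\{0,\ldots,k\}$ with $\diam f^s(U_r)\ge\delta/2$, and we have
\begin{equation}\label{eq:exit}
\max_{s(r)\le t\le k}\dist(f^tx',f^tx)=r\qquad\text{for all }x'\in\partial U_r.
\end{equation}
The function $s(r)$ is non-increasing and takes at most $k+1$ values. Hence there are radii $r$ and $r'=r+\delta/(2k+2)$ in $[\delta/2,\delta]$ with $s(r)=s(r')=:s$.

As $f$ is open, the set $\Omega=f^s(U_{r'})$ is open and $\partial\Omega\subset f^s(\partial U_{r'})$. The function
\[
\varphi(y)=\max_{0\le j\le k-s}\dist(f^jy,f^{s+j}x)
\]
is continuous and belongs to $W^{1,p}(M)$, with $|\nabla\varphi|\le\max_j\norm{Df^j}$. We have $\varphi<r$ on $f^s(U_r)$ and $\varphi<r'$ on $\Omega$, while $\varphi=r'$ on $\partial\Omega$ by \eqref{eq:exit}. Set $u=(r'-\varphi)/(r'-r)$ on $\Omega$ and $u=0$ elsewhere. Then $u$ is continuous, belongs to $W^{1,p}(M)$, and vanishes outside the ball of radius $\delta$ about $f^sx$. Lemma \ref{lem:capacity} with $A=f^s(U_r)$ gives the claim.
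\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $\Sigma$ be $2\delta$-separated for $d_k$. The balls $D_k(x,\delta)$, $x\in\Sigma$, are disjoint, so their images under $f^s$ cover each point at most $d^s$ times. Summing Proposition \ref{prop:density} over $\Sigma$, we obtain
\[
\frac{c\,\#\Sigma}{(k+1)^p}\le\sum_{s+j\le k}d^s\int_M\norm{Df^j}^p\le C_\beta(k+1)^2e^{\beta k}
\]
for every $\beta>\max\{\log d,E_p(f)\}$. This proves the first claim. If $f$ is $L$-Lipschitz with $L\ge1$, then $E_p(f)\le E_{n-1}(f)+(p-n+1)\log L$, and we let $p\to n-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qr}]
The map $f$ is open, each point has at most $\deg f$ preimages, and the iterates are quasiregular with $\norm{Df^k}^n\le K^k\det Df^k$; see \cite{Ric}. Thus $\int\norm{Df^k}^n\le(K\deg f)^k\vol(M)$. By H\"older's inequality, $E_p(f)\le\frac pn\log(K\deg f)$ for $n-1<p<n$. Let $p\to n-1$.
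\end{proof}

\begin{rem}\label{rem:sharp}
For a large integer $c$, the polynomial $X^n-cX-1$ has one root near $-1/c$ and $n-1$ distinct roots of modulus $(1+o(1))c^{1/(n-1)}$. The square of its companion matrix defines an automorphism $f$ of the $n$-torus. In a flat metric for which this matrix is normal,
\[
E_p(f)=\Bigl(\frac{p}{n-1}+o(1)\Bigr)h(f)\qquad\text{and}\qquad h(f)=\Bigl(\frac{n-1}n+o(1)\Bigr)\log K,
\]
where $K=\norm{Df}^n$.
\end{rem}

\section{The construction}\label{sec:construction}

From now on $n\ge3$. We fix integers $m\ge1$ and $b\ge4$ and a number $0<\theta\le\min\{10^{-3},1/(8m)\}$, and we put $L=1/\theta$.

\subsection{An interval map}
Let $J=[-1,2]$ and define
\[
\psi_0(u)=\frac{u}{(1+\sqrt{|u|})^2},\qquad \psi_i(u)=1-\theta-4\theta(m-i)+\theta u\quad(1\le i\le m).
\]
We use the first formula on $J$ and extend $\psi_0$ affinely to a $C^1$ map of $\R$. All $\psi_i$ are then increasing $C^1$ diffeomorphisms of $\R$ which map $[0,1]$ into itself and satisfy $\theta\le\psi_i'\le1$. Moreover $\psi_0'\ge1/15$. The intervals $J_i=\psi_i(J)$ are disjoint, with $J_0\subset[-1/4,1/2)$ and $J_i\subset[1/2,2)$ for $i\ge1$. Define $T=\psi_i^{-1}$ on $J_i$, so that $1\le T'\le L$.

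For a word $a=a_0\cdots a_{k-1}$ in the letters $0,\ldots,m$, write $\psi_a=\psi_{a_0}\circ\cdots\circ\psi_{a_{k-1}}$. Let
\[
\cK=\bigcap_k\bigcup_{|a|=k}\psi_a([0,1]).
\]

\begin{lemma}\label{lem:interval}
\begin{enumerate}
\item[(a)] For $\ell\ge1$ and $u\in J$, we have $|\psi_0^\ell(u)|\le\ell^{-2}$ and $(\psi_0^\ell)'(u)=(1+\ell\sqrt{|u|})^{-3}\ge(1+2\ell)^{-3}$.
\item[(b)] If the last letter of $a$ is not $0$, then $\psi_a'$ varies on $J$ by a factor of at most $2$.
\item[(c)] For every word $a$, the interval $\psi_a((-1,0))$ does not meet $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the formula $\psi_0^\ell(u)=u/(1+\ell\sqrt{|u|})^2$. In (b), the map $\psi_a$ is a composition of maps $\phi=\psi_0^\ell\circ\psi_i$ with $\ell\ge0$ and $i\ge1$. On $J$ these satisfy $\phi'\le\theta$ and $|(\log\phi')'|\le3\theta$. Hence $|(\log\psi_a')'|\le3\theta/(1-\theta)$ on $J$, which suffices. Part (c) holds because the intervals $\psi_a(J)$ are disjoint for distinct words of the same length.
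\end{proof}

A long word has either many non-zero letters or a long run of zeros, so $\diam\psi_a(J)\to0$ uniformly as $|a|\to\infty$. Thus $\pi(a_0a_1\cdots)=\lim_k\psi_{a_0\cdots a_k}(0)$ is a homeomorphism from the space of one-sided sequences onto $\cK$.

\subsection{The horseshoe and the subshift}
Write points of $\R^n$ as $x=(u,v,z,y)$ with $y\in\R^{n-3}$, and put
\[
W_i=J_i\times J\times[-1,1]^{n-2},\qquad W=\bigcup_iW_i.
\]
We fix a compactly supported $C^1$ diffeomorphism $G$ of $\R^n$ such that
\begin{itemize}
\item[(G)] $G$ preserves $z$, and $G(u,v,z,y)=(T(u),\psi_i(v),z,y)$ on $W_i$.
\end{itemize}
To obtain $G$, note that the maps $(u,v)\mapsto(T(u),\psi_i(v))$ are orientation-preserving embeddings of disjoint rectangles with disjoint images. By the disk theorem they extend to the end $g_1$ of a compactly supported $C^1$ isotopy $(g_s)$ of the plane with $g_0=\id$. Take $G=(g_{\chi(z,y)}(u,v),z,y)$ for a cutoff function $\chi$.

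Let $N_j=3b^j$. Let $X\subset\{0,\ldots,m\}^{\Z}$ be the subshift of sequences in which, for every $j\ge1$, any $N_j$ consecutive letters contain $j$ consecutive zeros. Put
\[
\Lambda=\{(\pi(\omega_0\omega_1\cdots),\pi(\omega_{-1}\omega_{-2}\cdots),0,0):\omega\in X\},\qquad\rho(x)=\dist(x,\Lambda).
\]
The set $\Lambda$ lies in the interior of $W$, and $G|_\Lambda$ is conjugate to the shift on $X$.

The subshift $X$ contains every sequence which, for all $j$, has $j$ zeros starting at each odd multiple of $b^j$. This prescribes at most $k\sum_jjb^{-j}\le2k/b$ of the positions in $[0,k)$. Hence
\begin{equation}\label{eq:entropy}
h(G|_\Lambda)\ge(1-2/b)\log(m+1).
\end{equation}

Fix a closed ball $B$, centered at the origin, whose interior contains $W$, the support of $G$, and the set $\{\rho\le1\}$.

\subsection{The drift}
Let $\be=(1,-1,1,0)$. Given \emph{thresholds} $r_1>r_2>\cdots\to0$, to be chosen in Section \ref{sec:estimate}, we use a $C^1$ diffeomorphism $\Phi(x)=x+w(x)\be$ with the following properties.
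\begin{itemize}
\item[($\Phi$1)] The function $w\ge0$ is $C^1$, has compact support and vanishes on $\Lambda$. The maps $\Phi^{\pm1}$ are $2$-Lipschitz.
\item[($\Phi$2)] If $x\in B$ and $\rho(x)\ge r_j$, then $w(x)\ge\eps_j\rho(x)$.
\end{itemize}
Here $\eps_j=c_02^{-j-2}$, where $c_0\in(0,1)$ does not depend on the thresholds.

To construct $w$, mollify $(\rho-r_j/8)_+$ at scale $r_j/8$. This gives a smooth $1$-Lipschitz function $w_j$ with $0\le w_j\le\rho$, and with $w_j\ge\rho/2$ where $\rho\ge r_j/2$. Set
\[
w=c_0\chi\sum_{j\ge1}2^{-j}w_j,
\]
where now $\chi$ is a fixed cutoff function equal to $1$ within distance $1$ of $B$. The series converges in $C^1$. We take $c_0$ so small, independently of the thresholds, that $w\be$ is bounded by $1$ and $\frac12$-Lipschitz. Then ($\Phi$1) and ($\Phi$2) hold.

The construction is compatible with time reversal. The isometry $R(u,v,z,y)=(v,u,-z,y)$ preserves $\Lambda$ and $B$, and $R\be=-\be$. The map $\widehat G=RG^{-1}R$ satisfies (G). The map $\widehat\Phi=R\Phi^{-1}R$ equals $\id+\widehat w\be$ with $\widehat w=w\circ\Phi^{-1}\circ R$. For $x\in B$, the point $\Phi^{-1}Rx$ lies within distance $1$ of $B$ and at distance at least $\rho(x)/2$ from $\Lambda$. So $\widehat\Phi$ also satisfies ($\Phi$1) and ($\Phi$2).

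Our diffeomorphism is
\[
f=\Phi\circ G.
\]
It agrees with $G$ on $\Lambda$, and $z(fx)=z(x)+w(Gx)\ge z(x)$. We put
\[
P_1(x)=\wnorm{DG(x)}\wnorm{D\Phi(Gx)},\qquad P_k=\prod_{t<k}P_1\circ f^t,\qquad\bar\rho=\min\{1,\rho\}.
\]

\begin{prop}\label{prop:main}
The thresholds can be chosen so that, for every $\delta>0$, there is $C$ with the following properties for all $x\in\R^n$ and $k\ge1$.
\begin{enumerate}
\item[(a)] $P_k(x)\le C(2L)^k$ and $|\det Df^k(x)|\ge C^{-1}16^{-k}$.
\item[(b)] For some $t\in\{0,\ldots,k\}$,
\[
P_k(x)\le Ce^{\delta k}\,|\det Df^t(x)|\,\bar\rho(f^tx)^{-21/10}.
\]
\end{enumerate}
\end{prop}

\section{Pseudo-orbits of the interval map}\label{sec:pseudo}

The core of Proposition \ref{prop:main} is the following one-dimensional statement. It says that $z$ must grow almost as fast as the derivative of $T$ along the orbit, however small the drift coefficient $\eps$ is.

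\begin{lemma}\label{lem:pseudo}
For every $\eps\in(0,1)$ there are $A\ge1$, $\eta\in(0,1)$ and an integer $\ell$ with the following property. Suppose that a word $a=a_0\cdots a_{k-1}$ and real numbers $u_t,z_t,w_t$ satisfy $u_k\in J$, $z_0>0$, $z_k\le\eta$, and
\begin{enumerate}
\item[(i)] $u_t\in J_{a_t}$, $\ u_{t+1}=T(u_t)+w_t$ and $z_{t+1}=z_t+w_t$ for $0\le t<k$;
\item[(ii)] $w_t\ge\eps\max\{z_t,\dist(T(u_t),\cK)\}$ for $0\le t<k$;
\item[(iii)] for each $j\le\ell$, any $N_j$ consecutive letters of $a$ contain $j$ consecutive zeros.
\end{enumerate}
Then $\prod_{t<k}T'(u_t)\le Ae^{2\eps k}/z_0$.
\end{lemma}

\begin{proof}
Choose $q\ge2$ and then $\ell\ge q$ so that, with $N=N_q$,
\begin{equation}\label{eq:choices}
\eps^2\theta(1+\eps)^{q-1}\ge12(1+2q)^3,\qquad\ell^{-2}\le(\eps\theta)^N/32.
\end{equation}
Choose $\eta<\theta^{N+2}/4$ so that $\log T'$ varies by at most $\eps$ on each subinterval of length $\eta$ of each $J_i$. Note that all $w_t$ are positive and that $\sum_tw_t\le\eta$.

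Call $\tau$ a \emph{marker} if $1\le\tau\le k-\ell$, $a_{\tau-1}\neq0$ and $a_\tau=\cdots=a_{\tau+\ell-1}=0$.

\medskip
\emph{Step 1: Coordinates at a marker.}
Let $\tau$ be a marker. For $0\le t\le\tau$ put
\[
\Psi_t=\psi_{a_t\cdots a_{\tau-1}},\qquad\sigma_t=\Psi_t'(0),\qquad p_t=\Psi_t^{-1}(u_t),
\]
where $\Psi_\tau=\id$. Thus $p_t$ is the position that would be reached at time $\tau$, along the same branches, if the drift were switched off at time $t$. We have $\sigma_t\ge\theta\sigma_{t+1}$. By Lemma \ref{lem:interval}(b), $\sigma_t/2\le\Psi_t'\le2\sigma_t$ on $J$. Since
\[
\Psi_{t+1}(p_t)=T(u_t)\qquad\text{and}\qquad\Psi_{t+1}(p_{t+1})=T(u_t)+w_t,
\]
the sequence $(p_t)$ increases. From $u_t\le\psi_{a_t}(u_{t+1})$ we get $u_\tau\le\psi_0^\ell(u_{\tau+\ell})$. As $p_\tau=u_\tau\in J_0$, it follows that
\begin{equation}\label{eq:end}
-1/4\le p_\tau\le\ell^{-2}.
\end{equation}

For $t<\tau$ put $\xi_t=w_t/\sigma_{t+1}$. Then
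\begin{align}
p_{t+1}-p_t&\ge\xi_t/2&&\text{if }p_t\ge-1/2,\label{eq:advance}\\
\xi_{t+1}&\ge\eps\theta\,\xi_t&&\text{if }t+1<\tau,\label{eq:slow}\\
\xi_t&\ge\eps|p_t|/2&&\text{if }-1/2\le p_t<0.\label{eq:gap}
\end{align}
The first inequality follows from the upper bound for $\Psi_{t+1}'$, and the second from $w_{t+1}\ge\eps z_{t+1}\ge\eps w_t$. For the third, the point $T(u_t)$ lies in the interval $\Psi_{t+1}((-1,0))$, at distance at least $\sigma_{t+1}|p_t|/2$ from its endpoints. This interval misses $\cK$, so (ii) applies.

\medskip
\emph{Step 2: We have $p_0\ge-1/2$.}
Suppose not, and let $t_0<\tau$ be the last index with $p_{t_0}<-1/2$. For $t\ge t_0$, the maps $\Psi_t^{-1}$ are $\theta^{-(\tau-t_0)}$-Lipschitz. Hence
\[
1/4\le p_\tau-p_{t_0}\le\theta^{-(\tau-t_0)}\eta,
\]
and so $\tau-t_0>N+2$.

If $p_{t_0+1}\le-1/4$, then $\xi_{t_0+1}\ge\eps/8$ by \eqref{eq:gap}. Otherwise $[p_{t_0},p_{t_0+1}]$ contains $[-1/2,-1/4]$, so that $\xi_{t_0}\ge1/8$. In both cases \eqref{eq:slow} yields
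\[
\xi_t\ge(\eps\theta)^N/8\qquad\text{for }t_0<t\le t_0+N.
\]
By (iii) there is $t$ with $t_0<t\le t_0+N-q+1$ and $a_t=\cdots=a_{t+q-1}=0$. In particular $t+q<\tau$. By \eqref{eq:advance}, \eqref{eq:end} and \eqref{eq:choices},
\[
-1/2\le p_t\le\ell^{-2}-\xi_t/2\le-\ell^{-2}.
\]

During this run of zeros the drift grows exponentially, whereas $T$ expands only polynomially. Indeed, (ii) and Lemma \ref{lem:interval}(a) give
\[
w_{t+q}\ge\eps z_{t+q}\ge\eps(1+\eps)^{q-1}w_t,\qquad
\sigma_{t+q+1}\le\theta^{-1}(1+2q)^3\sigma_{t+1}.
\]
Together with \eqref{eq:gap} and \eqref{eq:choices}, this shows that $\xi_{t+q}\ge6|p_t|$. Now \eqref{eq:advance} gives
\[
p_\tau\ge p_{t+q+1}\ge p_t+3|p_t|\ge2\ell^{-2},
\]
which contradicts \eqref{eq:end}.

\medskip
\emph{Step 3: The derivative.}
By Step 2, \eqref{eq:advance} and \eqref{eq:end}, we have $\xi_0\le2$. Therefore $\eps z_0\le w_0\le2\sigma_1\le2\sigma_0/\theta$, and
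\begin{equation}\label{eq:prefix}
\psi_{a_0\cdots a_{\tau-1}}'\ge\eps\theta z_0/4\qquad\text{on }J.
\end{equation}
Let $\tau$ be the last marker, or $\tau=0$ if there is none; in the latter case \eqref{eq:prefix} is trivial. By (iii), the word $a_\tau\cdots a_{k-1}$ consists of a possibly empty run of zeros followed by at most $N_\ell$ letters, since otherwise there would be a later marker. By Lemma \ref{lem:interval}(a),
\[
\psi_a'(u_k)\ge\tfrac14\eps\theta^{N_\ell+1}(1+2k)^{-3}z_0.
\]
Finally, put $u_t^*=\psi_{a_t\cdots a_{k-1}}(u_k)\in J_{a_t}$. The maps $\psi_i$ are $1$-Lipschitz, so $|u_t^*-u_t|\le\sum_sw_s\le\eta$. Hence
\[
\prod_{t<k}T'(u_t)\le e^{\eps k}\prod_{t<k}T'(u_t^*)=\frac{e^{\eps k}}{\psi_a'(u_k)}.
\]
The lemma follows, since $(1+2k)^3e^{-\eps k}$ is bounded.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:estimate}

Let $\kappa/2\ge1$ be a Lipschitz constant for $G^{\pm1}$. Then $\kappa$ is a Lipschitz constant for $f^{\pm1}$ and does not depend on the thresholds. The maps $f$ and $G$ change $\rho$ by a factor of at most $\kappa$. Put $\Theta(x)=T'(u)$ for $x\in W$ and $\Theta(x)=1$ elsewhere, and let $\Theta_k=\prod_{t<k}\Theta\circ f^t$. We write $x_t=f^tx$.

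The three lemmas of this section use only (G), ($\Phi$1), ($\Phi$2) and the data $B$ and $\kappa$. They therefore apply to $\widehat f=\widehat\Phi\circ\widehat G$ as well, with the same thresholds.

\begin{lemma}\label{lem:reduce}
For every $\delta>0$ there is $C$ such that $P_k\le Ce^{\delta k}\Theta_k$ and $|\det Df^k|\ge C^{-1}16^{-k}$ on $\R^n$ for all $k$.
\end{lemma}

\begin{proof}
Let $Z=\{w=0\}$. Since $w\ge0$, we have $D\Phi=\id$ on $Z$. By ($\Phi$2), $Z\cap B=\Lambda$, so $G$ is the identity near $Z\setminus\Lambda$ and $G(Z)=Z$. On $W$ we have $\wnorm{DG}=\Theta$ and $\det DG\ge1/15$. It follows that $P_1\le e^\delta\Theta$ and $|\det Df|\ge1/16$ on an open neighborhood of $Z$.

The complement of this neighborhood is compact, and $w\circ G$ has a positive minimum on it. Each visit to it raises $z$ by a definite amount, and $z$ never decreases. So the number of visits is bounded uniformly over all orbits.
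\end{proof}

Since $\Theta\le L$, this proves part (a) of the proposition.

\begin{lemma}\label{lem:level}
For every $j$ there is $A_j\ge1$, independent of the thresholds, such that
\[
\Theta_k(x)\le A_je^{2\eps_jk}\max\{1,1/z(x)\}\qquad\text{whenever }z(x)\ge r_j.
\]
\end{lemma}

\begin{proof}
All the points $x_t$ and $Gx_t$ satisfy $\rho\ge z\ge r_j$. Since $G(B)=B$, property ($\Phi$2) gives
\begin{equation}\label{eq:wind}
w_t:=w(Gx_t)\ge\eps_j\rho(Gx_t)\qquad\text{whenever }x_t\in B.
\end{equation}
Let $A,\eta,\ell$ be given by Lemma \ref{lem:pseudo} for $\eps=\eps_j$. Choose $\eta'\in(0,\eta]$ so that $\kappa^{N_\ell}\eta'$ is less than the distance from $\Lambda$ to the complement of $W$. A point with $\rho<\eta'$ then visits the same boxes $W_i$ as a nearest point of $\Lambda$ for $N_\ell$ steps.

Let $k_1\le\infty$ be the first time at which $\rho(x_{k_1})\ge\eta'$. For $k<k_1$, the $u$- and $z$-coordinates of $x_0,\ldots,x_k$ satisfy the hypotheses of Lemma \ref{lem:pseudo}. Indeed, (ii) follows from \eqref{eq:wind} and $\Lambda\subset\cK\times\cK\times\{0\}$, and (iii) follows from the choice of $\eta'$. Hence $\Theta_k(x)\le Ae^{2\eps_jk}/z(x)$ for $k<k_1$.

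It remains to bound the number of visits to $B$ at times $t\ge k_1$, because $\Theta\le L$ and $\Theta=1$ outside $B$. At the first such visit, either $t=k_1$ or $\rho(x_{t-1})\ge1$. So $\rho(x_t)\ge\eta'/\kappa$, and \eqref{eq:wind} gives $z(x_{t+1})\ge\eps_j\eta'/\kappa^2$. By \eqref{eq:wind} again, every later visit raises $z$ by at least $\eps_j^2\eta'/\kappa^2$. As $z$ is bounded on $B$, the number of visits is bounded independently of the thresholds.
\end{proof}

We now fix the thresholds so that
\begin{equation}\label{eq:thresholds}
r_j^{1/100}\le\min\{1/A_{j+1},\,\eps_{j+1}\}\qquad\text{for all }j\ge1.
\end{equation}

\begin{lemma}\label{lem:forward}
For every $\delta>0$ there is $C$ such that $P_k(x)\le Ce^{\delta k}\bar\rho(x)^{-21/20}$ whenever $z(x)\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reduce} it suffices to bound $\Theta_k$. Choose $j_0$ with $2\eps_{j_0}\le\delta$. If $z(x)\ge r_{j_0}$, then Lemma \ref{lem:level} gives $\Theta_k(x)\le Ce^{\delta k}$. If $r_{j+1}\le z(x)<r_j$ with $j\ge j_0$, then $A_{j+1}\le z(x)^{-1/100}$ by \eqref{eq:thresholds}. Thus
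\begin{equation}\label{eq:inz}
\Theta_k(x)\le Ce^{\delta k}\max\{1,z(x)^{-1.01}\}\qquad\text{for }z(x)>0.
\end{equation}
In the same way, ($\Phi$2) and \eqref{eq:thresholds} give $w\ge c\rho^{1.01}$ on $B$ for some $c>0$.

If $x\in B\setminus\Lambda$ and $z(x)\ge0$, then $z(fx)\ge w(Gx)\ge c'\rho(x)^{1.01}$. The claim follows from \eqref{eq:inz} at the point $fx$, since $1.01^2<21/20$. If $x\notin B$, then $\Theta=1$ along the orbit until its first visit to $B$, if there is one. At that visit $\rho\ge1/\kappa$, and we apply the previous case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(b)]
Let $t$ be the number of indices $s\in\{0,\ldots,k-1\}$ with $z(x_s)\le0$. Since $z$ is non-decreasing along orbits, either $t=k$ or $z(x_t)>0$. In both cases
\[
P_{k-t}(x_t)\le Ce^{\delta(k-t)}\bar\rho(x_t)^{-21/20}.
\]
If $t=0$ we are done. Otherwise let $\widehat x=RGx_{t-1}$. Then $z(\widehat x)\ge0$ and $\rho(\widehat x)\ge\rho(x_t)/2$, and $\widehat f^{\,i}(\widehat x)=RGx_{t-1-i}$. The product $\widehat P_t$ associated with $\widehat f$ is therefore
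\[
\widehat P_t(\widehat x)=\prod_{s<t}\wnorm{DG^{-1}(Gx_s)}\wnorm{D\Phi^{-1}(x_s)}.
\]
By \eqref{eq:inverse} and Lemma \ref{lem:forward} for $\widehat f$,
\begin{align*}
\frac{P_t(x)}{|\det Df^t(x)|}&=\prod_{s<t}\wnorm{DG^{-1}(Gx_s)}\wnorm{D\Phi^{-1}(x_{s+1})}\\
&\le2^n\widehat P_t(\widehat x)\le Ce^{\delta t}\bar\rho(x_t)^{-21/20}.
\end{align*}
Since $P_k(x)=P_t(x)P_{k-t}(x_t)$, the proof is complete.
\end{proof}

\section{The integrated volume growth: Proof of Theorem \ref{thm:integral}}

Let $B'$ be a closed ball whose interior contains $B$ and the support of $w$. It is invariant under $f$, and outside it $f=\id$ and $P_k=1$. We embed a larger ball smoothly in $M$ and extend $f$ by the identity. We may assume that the metric of $M$ is Euclidean on this ball.

Take $m=1$, $b=4$ and $\theta=10^{-3}$. By \eqref{eq:entropy}, $h(f)\ge\frac12\log2$.

\begin{lemma}\label{lem:integrable}
With these parameters, $\int_{B'}\bar\rho^{\,-21/10}<\infty$.
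\end{lemma}

\begin{proof}
We have $(\psi_0^\ell)'\le(1+\ell/2)^{-3}$ on $[1/4,1]$, and
\[
S:=\sum_{\ell\ge0}(1+\ell/2)^{-6/5}\le11,\qquad\theta^{2/5}S<1.
\]
Apart from a countable set, $\cK$ is covered by the images of $[0,1]$ under $i$-fold compositions of the maps $\psi_0^\ell\circ\psi_1$. Their total length is at most $(\theta S)^i$, so $\cK$ is a null set.

The bounded gaps of $\cK$ are the intervals $\psi_a(O)$, where $O=(1/4,1-\theta)$. Splitting each word $a$ after every letter $1$, we find
\[
\sum_a|\psi_a(O)|^{2/5}\le S\sum_{i\ge0}(\theta^{2/5}S)^i<\infty.
\]
Hence $\dist(\cdot,\cK)^{-3/5}$ is locally integrable on $\R$. The lemma follows from Fubini's theorem, because
\[
\rho^{-21/10}\le\dist(u,\cK)^{-3/5}\dist(v,\cK)^{-3/5}|z|^{-9/10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Proposition \ref{prop:main}(b) and the changes of variables $x\mapsto f^tx$ give
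\[
\int_{B'}P_k\le C(k+1)e^{\delta k}\int_{B'}\bar\rho^{\,-21/10}
\]
for every $\delta>0$. By Lemmas \ref{lem:integrable} and \ref{lem:graph}, $I(f)=\lov(f)=0$.
\end{proof}

\section{The growth of disks: Proof of Theorem \ref{thm:disks}}

We first show that sets of exponentially small volume can be moved, by one $C^1$ diffeomorphism, into general position with respect to all smooth disks. As in Yomdin's method \cite{Yom}, smooth curves are replaced by polynomial pieces. Put
\[
\alpha=\frac1{80(2n+1)}.
\]

\begin{lemma}\label{lem:generic}
Let $B'\subset\R^n$ be a closed ball, let $0<r<1$, and let $S_k\subset B'$ be compact sets. Suppose that the closed $r^k$-neighborhood $S_k'$ of $S_k$ has volume at most $r^{k/20}$ for all large $k$. Then there is a $C^1$ diffeomorphism $H$ of $\R^n$, supported within distance $3$ of $B'$, such that every smooth map $\gamma\colon[0,1]^j\to\R^n$ satisfies
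\[
\int_{(H\circ\gamma)^{-1}(S_k)}|\partial_1\gamma|\le C_\gamma r^{\alpha k}\qquad\text{for all }k.
\]
\end{lemma}

\begin{proof}
Let $\lambda_k=r^{4\alpha k}$, so that $r^{k/20}=\lambda_k^{2n+1}$. Let $\chi$ be a smooth function supported in $[-1,1]^n$ and equal to $1$ on $[-\frac12,\frac12]^n$. Define
\[
H(x)=x+\sum_{k\ge k_0}\lambda_k^2\sum_\nu\chi(x/\lambda_k-\nu)\,\zeta_{k,\nu}.
\]
Here $\nu$ runs over the points of $\Z^n$ with $\dist(\lambda_k\nu,B')\le2$, and the $\zeta_{k,\nu}$ are independent and uniformly distributed in $[-1,1]^n$. For large $k_0$, the map $H-\id$ is $C^1$, bounded by $\frac12$ and $\frac12$-Lipschitz, and it has the required support.

Let $k$ be large. The event $H(x)\in S_k'$ is possible only if $\dist(x,B')\le1$. For such $x$ there is an index $\nu(x)$ with $x/\lambda_k-\nu(x)\in[-\frac12,\frac12]^n$. Conditionally on all variables other than $\zeta_{k,\nu(x)}$, the point $H(x)$ is uniformly distributed in a cube of side $2\lambda_k^2$. So the event has conditional probability at most $\lambda_k$. Moreover, $\zeta_{k,\nu(x)}$ does not affect $H(x')$ if $|x-x'|_\infty>2\lambda_k$.

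Fix an integer $q\ge2/\alpha$. Let $\mathcal P_k$ be the set of polynomial paths $c\colon[0,1]\to\R^n$ of degree at most $q$ whose coefficients lie in $r^{2k}\Z^n$, whose constant term is within distance $2$ of $B'$, and whose other coefficients have norm at most $1$. Then $\#\mathcal P_k\le Cr^{-2kn(q+1)}$. For $c\in\mathcal P_k$ put
\[
Y(c)=\int_{(H\circ c)^{-1}(S_k')}|c'(s)|\,ds.
\]
The path $c$ has bounded length. Its length inside any cube of side $4\lambda_k$ is at most $4nq\lambda_k$, since each coordinate has at most $q$ intervals of monotonicity.

We estimate the moments of $Y(c)$. Given $s_1,\ldots,s_N$, call $i$ \emph{fresh} if $|c(s_i)-c(s_{i'})|_\infty>2\lambda_k$ for all $i'<i$. Conditioning successively, from the last fresh index to the first, we see that the probability that all the points $H(c(s_i))$ lie in $S_k'$ is at most $\lambda_k^F$, where $F$ is the number of fresh indices. Now integrate against $\prod_i|c'(s_i)|\,ds_i$, in the order $s_N,\ldots,s_1$. Each integration contributes a factor of at most $C\lambda_k+4Nnq\lambda_k$. Hence $\mathbb E\,Y(c)^N\le C_N\lambda_k^N$, and
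\[
\mathbb P\bigl(Y(c)>\lambda_k^{1/2}\bigr)\le C_Nr^{2\alpha Nk}.
\]
Take $N>n(q+1)/\alpha$. By the Borel--Cantelli lemma we may fix $H$ so that $Y(c)\le\lambda_k^{1/2}$ for all large $k$ and all $c\in\mathcal P_k$.

Let $\gamma$ be smooth and let $k$ be large, depending on $\gamma$. Freeze all variables but the first, divide $[0,1]$ into $\lceil r^{-\alpha k}\rceil$ equal intervals, and reparametrize each resulting piece of curve affinely by $[0,1]$. By Taylor's formula and the choice of $q$, each piece which meets $H^{-1}(S_k)$ is within $C^1$-distance $C_\gamma r^{2k}$ of some $c\in\mathcal P_k$. Since $H$ is $2$-Lipschitz, its length inside $H^{-1}(S_k)$ is at most
\[
Y(c)+C_\gamma r^{2k}\le2r^{2\alpha k}.
\]
Summing over the pieces and integrating in the frozen variables proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disks}]
Take $b\ge2/\alpha$ and $\theta=1/(8m)$, where $m$ is large. Then $L=8m$, and \eqref{eq:entropy} gives
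\begin{equation}\label{eq:big}
h(f)\ge(1-\alpha)\log(m+1).
\end{equation}
Let $B'$ be as in the previous section. By Proposition \ref{prop:main} with $\delta=1/2$,
\[
P_k(x)^{1/3}\le Ce^{k/6}16^{2k/3}\sum_{t=0}^k|\det Df^t(x)|\,\bar\rho(f^tx)^{-7/10}.
\]
Since $\rho\ge|z|$, the function $\bar\rho^{\,-7/10}$ is integrable on $B'$. As $e^{1/6}16^{2/3}<8$, we obtain
\begin{equation}\label{eq:third}
\int_{B'}P_k^{1/3}\le C\,8^k.
\end{equation}

Put $r=(2L)^{-2}$ and $S_k=\{P_k\ge L^{k/2}\}\subset B'$. By Proposition \ref{prop:main}(a), two points at distance at most $r^k$ stay within distance $C(2L)^{-k}$ for $k$ steps. The function $\log P_1$ is uniformly continuous, so for large $k$ we have $P_k\ge2^{-k}L^{k/2}>1$ on the $r^k$-neighborhood $S_k'$ of $S_k$. In particular $S_k'\subset B'$, and \eqref{eq:third} gives
\[
\vol(S_k')\le C\,(11L^{-1/6})^k.
\]
If $m$ is large, then $11L^{-1/6}<(2L)^{-1/10}=r^{1/20}$, and Lemma \ref{lem:generic} applies.

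Let $\widetilde f=H^{-1}\circ f\circ H$, and transplant it to $M$ as before. Then $h(\widetilde f)=h(f)$ and $\wnorm{D\widetilde f^k}\le C\,P_k\circ H$. Any smooth disk in $M$ can be divided into finitely many cubes, each of which is either mapped into the chart or mapped outside the support of $\widetilde f$. Cubes of the second kind do not move. For a cube $\gamma$ of the first kind, the volume element is at most $C_\gamma|\partial_1\gamma|$. Separating the parts inside and outside $H^{-1}(S_k)$, we get
\[
\vol(\widetilde f^k\circ\gamma)\le C_\gamma\bigl((2L)^kr^{\alpha k}+L^{k/2}\bigr)\le2C_\gamma(2L)^{(1-2\alpha)k}.
\]
Thus $V(\widetilde f)\le(1-2\alpha)\log(16m)$. The number $\alpha$ depends only on $n$, so \eqref{eq:big} gives $V(\widetilde f)<h(\widetilde f)$ for large $m$.
\end{proof}

\end{document}
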